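\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The obstacle--mass constraint problem for isentropic gas dynamics.\\
Global solvability with moving and floating obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the obstacle problem with conservation of mass for the one-dimensional isentropic Euler system. The density must stay below an obstacle which varies in space and time, and which may itself be driven by the fluid, like the hull of a floating body. For every $\gamma>1$ and all data of finite energy, vacuum included, we construct a global entropy solution, provided that the room under the obstacle exceeds the mass. For a prescribed obstacle this condition is necessary, up to the case of equality. The Lagrange multiplier is a pressure which is only a measure. The proof combines a dissipative penalization with a compensated compactness argument that allows this pressure to concentrate.
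\end{abstract}

\section{Introduction}

Let $\Omega=(0,1)$ and $Q=(0,T)\times\Omega$. We study the system
\begin{equation}\label{euler}
\begin{aligned}
&\del_t\rho+\del_x(\rho u)=0,\\
&\del_t(\rho u)+\del_x\big(\rho u^2+p(\rho)\big)+\theta\,\del_x\pi=\rho f,
\end{aligned}
\end{equation}
between two walls at $x=0$ and $x=1$, subject to the obstacle and mass constraints
\begin{equation}\label{constr}
0\le\rho\le\theta(t,x),\qquad \pi\ge0,\qquad(\theta-\rho)\pi=0,\qquad \int_\Omega\rho(t,x)\,dx=1 .
\end{equation}
Here $p(\rho)=\kappa\rho^\gamma$ with $\gamma>1$, $f$ is a given force, and the unknown pressure $\pi$ is the Lagrange multiplier of the obstacle. The obstacle may be prescribed, or it may have $N$ degrees of freedom $z\in\RR^N$ which obey Newton's law:
\begin{equation}\label{newton}
\theta(t,x)=\Theta(t,x,z(t)),\qquad z''=F(t,z)+\int_\Omega\del_z\Theta(t,x,z)\,\pi\,dx .
\end{equation}
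The prescribed case is $N=0$. By scaling, the unit length, the unit mass and the choice $\kappa=(\gamma-1)^2/(4\gamma)$ involve no loss of generality. For $\gamma=2$ these are the shallow water equations under a roof \cite{GPSW}, part of which may be the hull of a floating body \cite{Lannes}.

Obstacle problems for scalar conservation laws were solved by L\'evi \cite{Levi}, and the constant obstacle for isentropic gas dynamics by Berthelin and Bouchut \cite{BB}. In both cases the mass that reaches the obstacle is removed. Amorim, Neves and Rodrigues \cite{ANR} introduced the obstacle--mass constraint problem, in which a nonlocal multiplier restores that mass. They proved existence for scalar laws with a general obstacle $\theta(t,x)$, and asked whether hyperbolic systems can be treated. Locally conservative scalar models were later proposed in \cite{AKPR}. In \eqref{euler} the multiplier acts on the momentum, so mass is conserved locally.

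For a constant obstacle, the pressureless version of \eqref{euler}--\eqref{constr} goes back to \cite{BBCR} and has global solutions \cite{Berthelin,Perrin}. With pressure, solutions were obtained for short times from smooth, well-prepared data \cite{BP}, and for small $BV$ data \cite{ABP}. For variable obstacles there are global results for viscous fluids \cite{PZ}, and a local theory of smooth solutions for the inviscid floating body problem \cite{IL}. We know of no global existence theorem for the inviscid system with a nonconstant obstacle, even a fixed one.

There are three difficulties. First, a variable obstacle accelerates the fluid in contact with it, so the usual invariant regions are lost. Second, a moving obstacle does work on the fluid through $\pi$, so even the energy cannot be bounded before $\pi$ is. Third, collisions between saturated regions produce impulses, so $\pi$ is only a measure. The entropy fluxes are then not equi-integrable, and the Murat--Tartar lemma does not apply.

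We use a penalization/viscosity method, as in \cite{Levi,ANR}, with a penalization that dissipates energy and stores none. This lets us work with the explicit entropies of the unconstrained gas. The first two difficulties are handled by joint estimates of the energy, the pressure and the energy flux. For the third, we derive a commutation relation with an extra term due to the pressure, and show by a high-frequency argument that this term vanishes off the contact set.

Section~\ref{S2} introduces the penalized problem. Section~\ref{S3} contains the uniform estimates, and Section~\ref{S4} the passage to the limit. A div--curl lemma for fluxes bounded only in $L^1$ is proved in the Appendix.

\subsection{Assumptions on the data}

We assume that $\Theta$ is of class $C^2$ on $[0,T]\times\overline\Omega\times\RR^N$, that it is bounded together with its first and second derivatives, and that
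\begin{equation}\label{H1}
\Theta\ge\underline\theta>0,\qquad f\in L^\infty(Q),\qquad F\text{ is bounded and Lipschitz}.
\end{equation}
The initial data $(\rho_0,u_0,z_0,z_1)$ satisfy
\begin{equation}\label{H2}
0\le\rho_0\le\Theta(0,\cdot,z_0),\qquad\int_\Omega\rho_0\,dx=1,\qquad\int_\Omega\rho_0u_0^2\,dx<\infty .
\end{equation}
No condition is imposed on $u_0$ where $\rho_0$ touches the obstacle. We write $m=\rho u$, $U=(\rho,m)$ and $E=\frac12\rho u^2+\frac{p}{\gamma-1}$. The symbols $\theta_t,\theta_x$ denote the derivatives of $\Theta(t,x,z(t))$, so that $\theta_t=\del_t\Theta+\del_z\Theta\cdot z'$.

\subsection{Entropy solutions of the constrained system}

Set $\alpha=(\gamma-1)/2$ and $\lambda=(1-\alpha)/(2\alpha)>-\frac12$. The sound speed is $c=\alpha\rho^\alpha$. Let $w$ be the probability density on $(-1,1)$ proportional to $(1-y^2)^\lambda$. The weak entropy pairs of the unconstrained gas are \cite{LPT}
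\begin{equation}\label{pairs}
\eta^\psi=\rho\int\psi(u+\rho^\alpha y)\,w(y)\,dy,\qquad
q^\psi=\rho\int(u+cy)\,\psi(u+\rho^\alpha y)\,w(y)\,dy .
\end{equation}
The choices $\psi(s)=1,\ s,\ s^2/2$ give $\eta^\psi=\rho,\ m,\ E$. To each $\psi$ we also associate the following functions of $(\rho,u)$:
\begin{equation}\label{GABS}
\begin{gathered}
G=\del_m\eta^\psi=\int\psi'w\,dy,\qquad A=\int\psi''w\,dy,\qquad B=\int y\,\psi''w\,dy,\\
S=\theta_x\,(G-uA+cB)-\theta_tA,
\end{gathered}
\end{equation}
where $\psi',\psi''$ are evaluated at $u+\rho^\alpha y$.

\begin{definition}\label{DEF}
We call $(\rho,u,\pi,z)$ an entropy solution of \eqref{euler}--\eqref{newton} on $[0,T)$ if the following hold.

\smallskip
$(i)$ The density $\rho$ is weakly-$*$ continuous in time, $0\le\rho\le\theta$, $\int_\Omega\rho\,dx=1$, and $E\in L^\infty(0,T;L^1(\Omega))$. The pressure $\pi$ is a finite nonnegative measure on $[0,T)\times\overline\Omega$. The function $z$ is Lipschitz, $z'\in BV$ and $z(0)=z_0$.

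\smallskip
$(ii)$ For all $\phi,\vp\in C^1_c([0,T)\times\overline\Omega)$ with $\vp=0$ on the walls, and all $\zeta\in C_c^1([0,T))$,
\begin{align*}
&\iint_Q(\rho\phi_t+m\phi_x)+\int_\Omega\rho_0\phi(0)=0,\\
&\iint_Q\big(m\vp_t+(\rho u^2+p)\vp_x+\rho f\vp\big)+\int(\theta\vp)_x\,d\pi+\int_\Omega\rho_0u_0\vp(0)=0,\\
&\int_0^T(z'\zeta'+F\zeta)\,dt+\int\zeta\,\del_z\Theta\,d\pi+z_1\zeta(0)=0 .
\end{align*}

$(iii)$ The pressure lives on the contact set: for every $\vp\in C_c([0,T)\times\Omega)$,
\begin{equation}\label{excl}
\lim_{h\to0}\int\vp(t,x)\Big(\frac1{2h}\int_{x-h}^{x+h}(\theta-\rho)(t,y)\,dy\Big)\,d\pi(t,x)=0 .
\end{equation}

$(iv)$ For almost every $t$,
\[
\int_\Omega E(t)+\frac{|z'(t)|^2}2\le\int_\Omega E(U_0)+\frac{|z_1|^2}2+\int_0^t\Big(\int_\Omega mf+F\cdot z'\Big)-\int_{[0,t]\times\overline\Omega}\del_t\Theta\,d\pi .
\]

$(v)$ For every convex $\psi$ with $\psi''\in C_c^\infty(\RR)$ there are bounded Borel functions $\overline G,\overline S$ such that
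\[
\del_t\eta^\psi+\del_x\big(q^\psi+\theta\,\overline G\pi\big)\le\rho fG+\overline S\pi
\]
in the sense of distributions on $[0,T)\times\Omega$, with initial value $\eta^\psi(U_0)$. Moreover $\overline G=G(\theta,u)$ and $\overline S=S(\theta,u)$ almost everywhere for the absolutely continuous part of $\pi$.
\end{definition}

Condition \eqref{excl} gives a meaning to $(\theta-\rho)\pi=0$ which covers the singular part of $\pi$, including an impulse at $t=0$. Away from the support of $\pi$, $(v)$ is the entropy condition of \cite{LPT}. The walls carry no part of $\pi$: take $\vp=h\zeta(t)\chi(x/h)$ in $(ii)$, with $\chi$ compactly supported, $\chi(0)=0$, $\chi'(0)=1$, let $h\to0$, and argue likewise at $x=1$.

\subsection{A compatibility condition for global-in-time existence}

Any solution satisfies $1=\int_\Omega\rho\,dx\le\int_\Omega\theta\,dx$. We require the strict form of this inequality. It is the analogue of the compatibility condition of \cite{ANR}, but involves no auxiliary evolution.

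\begin{definition}\label{COMP}
The obstacle is \textbf{compatible} with the mass on $[0,T]$ if, for some $\beta>0$,
\[
\int_\Omega\Theta(t,x,z)\,dx\ge1+\beta\qquad\text{for all }t\in[0,T],\ z\in\RR^N.
\]
\end{definition}

\subsection{Main result}

\begin{theorem}[Global existence]\label{TEO}
Let $\gamma>1$. Assume \eqref{H1}, \eqref{H2} and the stated regularity of $\Theta$, and let the obstacle be compatible with the mass on $[0,T]$. Then \eqref{euler}--\eqref{newton} has an entropy solution on $[0,T)$, and $\rho|u|^3\in L^1(Q)$.

If the hypotheses hold for every $T<T^*$, where $T^*\le\infty$, there is a single entropy solution on $[0,T^*)$.
\end{theorem}

Thus, for a prescribed obstacle, a solution exists up to the first time at which $\int_\Omega\theta\,dx=1$, and none exists beyond a time at which $\int_\Omega\theta\,dx<1$.

\begin{remark}
For a floating body, positivity and compatibility of $\Theta$ will usually hold only for $z$ in an open set $\mathcal O$ containing $z_0$. Let $K\subset\mathcal O$ be a compact neighbourhood of $z_0$, and let $\chi\in C_c^\infty(\mathcal O;[0,1])$ equal $1$ near $K$. The theorem applies to $\chi\Theta+2(1-\chi)$, and gives a solution of the original problem until $z$ leaves $K$. In other words, the motion can be followed until the body is arbitrarily close to running aground, to filling the free space, or to leaving every bounded set.
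\end{remark}

We do not address uniqueness. The obstacle is finite and $C^2$ everywhere, so hulls with vertical sides are not covered, and the container has a ceiling, of arbitrary height.

\section{Study of the penalized problem}\label{S2}

\subsection{An approach using a dissipative penalization}

Let $r=\rho/\theta$, and let $D=\theta_t+(\theta u)_x$ be the rate of expansion of the fluid relative to the obstacle. Formally $D=0$ on the contact set. For $\ve\in(0,\frac12)$ and $n\in\mathbb N$ we couple \eqref{newton} with
\begin{equation}\label{pen}
\begin{aligned}
&\rho_t+m_x=\ve^2\big(\theta(\rho/\theta)_x\big)_x,\\
&m_t+(\rho u^2+p)_x+\theta\pi_x=\ve^2\big(\theta(m/\theta)_x\big)_x+\rho f-\ve u^3,\\
&\pi=n\,(r-1)^+D^-,
\end{aligned}
\end{equation}
and with $u=r_x=0$ on the walls. Here $D^-=\max(-D,0)$. The pressure acts only where the fluid is above the obstacle and still being compressed. It is a one-sided version of the contact damping of Hunt and Crossley \cite{HC}. The cubic drag, a device familiar from \cite{VY}, serves to exclude vacuum.

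We keep $z(0)=z_0$ and $z'(0)=z_1$. We choose smooth data $0<r_0^\ve\le1$ on $\overline\Omega$ and $u_0^\ve\in C_c^\infty(\Omega)$ with
\[
\int_\Omega\rho_0^\ve\le1,\qquad\rho^\ve_0\to\rho_0\ \text{ a.e.},\qquad\sqrt{\rho_0^\ve}\,u_0^\ve\to\sqrt{\rho_0}\,u_0\ \text{ in }L^2(\Omega).
\]
This is possible because $C_c^\infty(\Omega)$ is dense in $L^2(\rho_0\,dx)$.

A \emph{strong solution} has $r,u\in L^2_tH^2_x\cap H^1_tL^2_x$, $\inf r>0$, and $z'$ Lipschitz. For such solutions the mass is constant, and the first equation of \eqref{pen} reads
\begin{equation}\label{req}
\theta r_t+\theta ur_x+rD=\ve^2(\theta r_x)_x .
\end{equation}
We put $X=c\rho_x/\sqrt\rho$ and $Y=\sqrt\rho\,u_x$.

\begin{lemma}[Entropy balance]\label{ENT}
Let $\psi$ be smooth, with $\psi''$ and $\psi'(s)-s\psi''(s)$ bounded. A strong solution satisfies
\begin{equation}\label{bal}
\eta^\psi_t+\big(q^\psi+\theta\pi G-\ve^2V\big)_x
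=-\ve^2H-A\pi D^-+\frac{\theta^2c}{\rho}B\,\pi r_x+S\pi+G(\rho f-\ve u^3),
\end{equation}
where
\begin{equation}\label{visc}
V=\eta^\psi_x-\frac{\theta_x}\theta\,\nabla\eta^\psi\cdot U=\theta r_x\,\del_\rho\eta^\psi+\rho Gu_x ,
\end{equation}
with $\nabla$ taken in $U$ and $\del_\rho$ at fixed $u$. Where $r\le2$ we have
\[
|H|\le C_\psi(1+X^2+Y^2),\qquad|S|\le C_\psi(1+|z'|).
\]
Moreover $H\ge-C_\psi$ if $\psi$ is convex, and $H\ge\frac12(X^2+Y^2)-C$ if $\psi=s^2/2$.
\end{lemma}

\begin{proof}
Multiply \eqref{pen} by $\nabla\eta^\psi$. Since $\theta(U/\theta)_x=U_x-\theta_xU/\theta$, the viscous terms give $\ve^2(V_x-H)$ with
\[
H=\nabla^2\eta^\psi\big(U_x,\,U_x-\theta_xU/\theta\big).
\]
In the variables $(\rho,u)$ an entropy satisfies $\eta_{\rho\rho}=c^2\rho^{-2}\eta_{uu}$. Hence
\[
\nabla^2\eta^\psi(U_x,U_x)=\eta_{\rho\rho}\rho_x^2+2\Big(\eta_{\rho u}-\frac{\eta_u}\rho\Big)\rho_xu_x+\eta_{uu}u_x^2=A(X^2+Y^2)+2BXY.
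\]
In this quadratic form the vector $U$ corresponds to $(X,Y)=(c\sqrt\rho,0)$, which is bounded. For convex $\psi$ we have $|B|\le A$, and for $\psi=s^2/2$ we have $A=1$, $B=0$. The bounds on $H$ follow.

The pressure gives $-G\theta\pi_x=-(\theta\pi G)_x+\pi(\theta G)_x$. We have
\[
G_x=Au_x+\frac c\rho B\rho_x,\qquad\theta u_x=D-\theta_t-\theta_xu,\qquad\rho_x=\theta r_x+r\theta_x .
\]
Therefore $(\theta G)_x=AD+\theta^2c\rho^{-1}Br_x+S$. Since $\pi D=-\pi D^-$, this proves \eqref{bal}. Finally, with $s=u+\rho^\alpha y$,
\[
G-uA=\int\big(\psi'(s)-s\psi''(s)+\rho^\alpha y\,\psi''(s)\big)w\,dy,
\]
which is bounded.
\end{proof}

\subsection{Local solvability of the penalized problem}

From now on $\|\cdot\|$ is the norm of $L^2(\Omega)$.

\begin{proposition}\label{LOC}
Suppose that at time $t_0$ the data satisfy $0<r\le\frac32$, $u\in H^1_0$ and
\begin{equation}\label{crit}
\|r_x\|+\|1/r\|_{\infty}+\|u_x\|+|z'|\le R .
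\end{equation}
Then a strong solution with $r\le2$ exists on $[t_0,t_0+\tau_0]\cap[0,T]$, where $\tau_0>0$ depends only on $R,\ve,n$ and the given functions. Every strong solution with $r\le2$ satisfies
\begin{align}
\frac d{dt}\|r_x\|^2+\ve^2\|r_{xx}\|^2&\le C_\ve\big(1+|z'|^2+\|u_x\|^2\big)\big(1+\|r_x\|^2\big),\label{H1r}\\
\frac d{dt}\|u_x\|^2+\ve^2\|u_{xx}\|^2&\le C'\big(1+|z'|+\|r_x\|\big)^4\big(1+\|u\|^2\big)\big(1+\|u_x\|^2\big)^2,\label{H1u}
\end{align}
where $C_\ve$ is independent of $n$, and $C'$ depends on $\ve$, $n$ and $\inf r$.
\end{proposition}

\begin{proof}
1. Divide \eqref{req} by $\theta$ and multiply by $-r_{xx}$. Since $\|u\|_\infty\le\|u_x\|$ and $\|D\|\le C(1+|z'|+\|u_x\|)$, we obtain \eqref{H1r}. The equation for the velocity is
\begin{equation}\label{ueq}
u_t=\ve^2u_{xx}-\frac{\pi_x}r+\ve^2\Big(\frac{2r_x}r+\frac{\theta_x}\theta\Big)u_x-uu_x-\frac{p_x}\rho+f-\frac{\ve u^3}\rho .
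\end{equation}
Expanding $\pi_x$, it takes the form
\[
u_t=\Big(\ve^2+\frac{n\theta}r(r-1)^+\mathbf 1_{\{D<0\}}\Big)u_{xx}+Z,
\]
where
\[
|Z|\le C'\big[(1+|r_x|)(1+|z'|+|u|+|u_x|)+|uu_x|+|u|^3\big].
\]
Multiply by $-u_{xx}$ and use $\|u\|_\infty^2\le\|u_x\|_\infty^2\le2\|u_x\|\|u_{xx}\|$ together with $\|u^3\|^2\le\|u\|^2\|u_x\|^4$. Young's inequality gives \eqref{H1u}. Also $|z''|\le C'(1+|z'|+\|u_x\|)$.

2. Project \eqref{req}, divided by $\theta$, on finitely many cosine modes, and \eqref{ueq} on finitely many sine modes. Keep \eqref{newton} as it is. After an integration by parts in the term $\pi_x/r$, this is a locally Lipschitz system of ordinary differential equations.

The multipliers of step~1 are admissible. So, as long as $1/(2R)\le r\le2$, the Galerkin solutions are bounded in $L^\infty_tH^1_x\cap L^2_tH^2_x\cap H^1_tL^2_x$, and $z''$ is bounded, on a time interval depending only on $R,\ve,n$. These bounds imply $\|r(t)-r(t_0)\|_\infty\le C|t-t_0|^{1/4}$. Thus $1/(2R)\le r\le2$ persists for a uniform time $\tau_0$.

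By the Aubin--Lions lemma, a subsequence of $(r,u)$ converges uniformly and in $L^2_tH^1_x$, and $z$ converges in $C^1$. Then $\pi$ converges in $L^2$, $\pi_x$ converges weakly in $L^2$, and the limit is a strong solution.
\end{proof}

\section{Uniform estimates for the penalized problem}\label{S3}

Constants $C$ depend on $T$, $\beta$ and the data, but not on $\ve$ or $n$. Constants $C_\ve$ may also depend on $\ve$, but not on $n$.

\begin{theorem}\label{EST}
For each $\ve$ there is $n=n(\ve)$ such that the penalized problem has a strong solution on $[0,T]$ with $r\le1+\ve^4$. This solution satisfies
\begin{gather}
\sup_{t}\Big(\int_\Omega E+|z'|^2\Big)+\iint_Q\big(\pi+\pi D^-+\ve^2(X^2+Y^2)+\ve u^4\big)\le C,\label{E1}\\
\ve^2\|r_x\|_{L^2(Q)}+\iint_Q\big(\ve^2(1+|u|)|r_x|+\ve^2\rho|u_x|+\ve|u|^3+\pi|r_x|\big)\le C\ve^{1/4}.\label{E2}
\end{gather}
\end{theorem}

\begin{proof}
Let $[0,\tau]\subset[0,T]$ be any interval on which a strong solution exists with $r\le2$. All bounds below are independent of $\tau$. Define
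\[
\Ecal(t)=1+\sup_{[0,t]}\Big(\int_\Omega E+\frac{|z'|^2}2\Big)+\int_0^t\!\!\int_\Omega\big(\pi D^-+\ve^2(X^2+Y^2)+\ve u^4\big).
\]

1. \emph{Energy.} Take $\psi=s^2/2$ in \eqref{bal}, so that $G=u$ and $S=-\theta_t$. The flux vanishes on the walls. Add \eqref{newton} multiplied by $z'$. The terms containing $\pi\,\del_z\Theta\cdot z'$ cancel, and
\begin{equation}\label{energy}
\frac d{dt}\Big(\int_\Omega E+\frac{|z'|^2}2\Big)+\int_\Omega\big(\ve^2H+\pi D^-+\ve u^4\big)=\int_\Omega\big(mf-\pi\,\del_t\Theta\big)+F\cdot z'.
\end{equation}
Consequently
\begin{equation}\label{en2}
\Ecal(t)\le C+C\int_0^t\!\!\int_\Omega\pi+C\int_0^t\Ecal .
\end{equation}

2. \emph{Viscous terms.} Multiplying \eqref{req} by $r$ gives
\[
\frac d{dt}\int_\Omega\frac{\theta r^2}2+\ve^2\int_\Omega\theta r_x^2=-\int_\Omega\frac{Dr^2}2\le C\int_\Omega\big(1+|z'|+\rho|u|+\rho|u_x|\big).
\]
Hence, on $(0,t)\times\Omega$, we have $\|r_x\|_{L^2}\le C\ve^{-3/2}\Ecal^{1/4}$. Also $\|u\|_{L^4}\le\ve^{-1/4}\Ecal^{1/4}$. By H\"older's inequality,
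\begin{equation}\label{small}
\int_0^t\!\!\int_\Omega\big(\ve^2(1+|u|)|r_x|+\ve^2\rho|u_x|+\ve|u|^3\big)\le C\ve^{1/4}\Ecal(t)^{3/4}.
\end{equation}

3. \emph{Pressure.} We adapt the test function used for viscous congested flows in \cite{LM,PZ}. Let
\[
\bar r(t)=\frac{\int_\Omega\rho}{\int_\Omega\theta}\le\frac1{1+\beta},\qquad\vp(t,x)=\frac1\theta\int_0^x(\rho-\bar r\theta)\,dy .
\]
Then $\vp$ vanishes on the walls, $|\vp|+|\vp_x|\le C$, and $|\vp_t|\le C(1+|z'|+|m|+\ve^2|r_x|)$. Wherever $\pi>0$ we have $\rho>\theta$, so
\[
(\theta\vp)_x=\rho-\bar r\theta\ge\frac{\beta\,\underline\theta}{1+\beta}.
\]
Testing the momentum equation with $\vp$ gives
\[
\int_0^t\!\!\int_\Omega\pi(\theta\vp)_x=\Big[\int_\Omega m\vp\Big]_0^t-\int_0^t\!\!\int_\Omega\Big(m\vp_t+\big(\rho u^2+p-\ve^2\theta(ru)_x\big)\vp_x+(\rho f-\ve u^3)\vp\Big).
\]
By \eqref{small}, it follows that
\[
\int_0^t\!\!\int_\Omega\pi\le C\Ecal(t)^{3/4}+C\int_0^t\Ecal .
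\]
Insert this in \eqref{en2}, absorb the power $3/4$, and apply Gronwall's lemma. This proves \eqref{E1} on $[0,\tau]$, and \eqref{E2} except for its last term.

4. \emph{Absence of vacuum.} We use the classical logarithmic change of unknown (see \cite{Lu}). By \eqref{req}, $\ell=-\log r$ satisfies $\ell_x=0$ on the walls and
\[
\ell_t-\ve^2\ell_{xx}=-\ve^2\ell_x^2-\Big(u-\ve^2\frac{\theta_x}\theta\Big)\ell_x+\frac D\theta\le u_x+C_\ve(1+u^2).
\]
Let $\mathcal K(t,x,y)\ge0$ be the Neumann kernel of $\del_t-\ve^2\del_x^2$. As $u$ vanishes on the walls, Duhamel's formula gives
\[
\ell(t,x)\le\sup\ell(0)+\int_0^t\!\!\int_\Omega\big(|\del_y\mathcal K|\,|u|+C_\ve\mathcal K(1+u^2)\big)\,dy\,ds ,
\]
with the kernel evaluated at $(t-s,x,y)$. We have $\|\del_y\mathcal K(t,x,\cdot)\|_{4/3}^{4/3}\le C_\ve t^{-5/6}$ and $\|\mathcal K(t,x,\cdot)\|^2\le C_\ve t^{-1/2}$. Since $u$ is bounded in $L^4$ by $C_\ve$, we find $r\ge1/C_\ve$.

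Now \eqref{E1} bounds $u$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$ by $C_\ve$. Gronwall's lemma in \eqref{H1r} gives $\sup_t\|r_x\|\le C_\ve$. Since $\|u_x\|^2$ is integrable in time, \eqref{H1u} then bounds $\sup_t\|u_x\|$ in terms of $\ve$ and $n$.

5. \emph{The excess above the obstacle.} Let $v=(r-1)^+$, so that $v(0)=0$. Multiply \eqref{req} by $v^j$, $j=1,2$:
\[
\frac d{dt}\int_\Omega\frac{\theta v^{j+1}}{j+1}+j\ve^2\int_\Omega\theta v^{j-1}v_x^2
=-\int_\Omega Dv^j\Big(r-\frac v{j+1}\Big)\le\frac2n\int_\Omega v^{j-1}\pi .
\]
For $j=1$ this gives $\sup_t\|v\|^2\le C/n$. Interpolating with $\|v_x\|\le C_\ve$, we get $\|v\|_\infty\le C_\ve n^{-1/4}$. We fix $n$ so large that $\|v\|_\infty\le\ve^4$.

For $j=2$ we then obtain $n\iint vv_x^2\le C\ve^2$. Since $\pi D^-=nv(D^-)^2$,
\[
\iint\pi|r_x|=\iint nvD^-|v_x|\le\Big(\iint\pi D^-\Big)^{1/2}\Big(n\iint vv_x^2\Big)^{1/2}\le C\ve .
\]

6. We have shown that $r\le1+\ve^4<\frac32$ on $[0,\tau]$, and that \eqref{crit} holds there with $R$ independent of $\tau$. Finitely many applications of Proposition~\ref{LOC} reach the time $T$.
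\end{proof}

The next estimate replaces the invariant regions. It uses an odd entropy, an idea from \cite{LPT} (see also \cite{LW,CP}), here cut off so that the walls do not contribute.

\begin{theorem}\label{CUBIC}
The solutions of Theorem~\ref{EST} satisfy
\begin{equation}\label{E3}
\iint_Q\big(\rho|u|^3+\pi|u|\big)\le C .
\end{equation}
\end{theorem}

\begin{proof}
Let $k=1+(2\sup\Theta)^\alpha$. Choose a smooth odd $\psi$ with $\psi=0$ on $[-k,k]$ and $\psi''=1$ on $[k+1,\infty)$. It is admissible in Lemma~\ref{ENT}, and for $r\le2$,
\[
q^\psi\ge\tfrac14\rho|u|^3-C,\qquad|u|-C\le G\le|u|+C,\qquad|\eta^\psi|+|\nabla\eta^\psi\cdot U|\le C\rho(1+u^2).
\]
Moreover $\eta^\psi$, $q^\psi$, $G$ and $V$ vanish where $|u|\le1$, and in particular on the walls.

By \eqref{E1} and \eqref{E2}, the right-hand side of \eqref{bal} is bounded in $L^1(Q)$. Here we use that $\theta^2c/\rho$ is bounded where $\pi>0$. Multiply \eqref{bal} by $x$ and integrate over $Q$:
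\[
\iint_Q\big(q^\psi+\theta\pi G\big)\le C+\Big[\int_\Omega x\,\eta^\psi\Big]_0^T+\ve^2\iint_QV .
\]
The bracket is bounded by the energy. So is the last integral, by the first expression in \eqref{visc} and because $\int_\Omega\eta^\psi_x\,dx=0$. This proves \eqref{E3}.
\end{proof}

\section{Solvability of the constrained system}\label{S4}

We now attach the index $\ve$ to the solutions of Theorem~\ref{EST}, and extract subsequences without further mention.

\subsection{A commutation relation with pressure}

Let $j\ge0$ be a smooth even mollifier, supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$, and let $j_h=h^{-1}j(\cdot/h)$. Let $K_h$ be the compactly supported primitive of $\delta_0-j_h$, so that $\|K_h\|_{L^1}\le2h$. All convolutions are in $x$.

Suppose that $\del_ta_i+\del_xb_i=\mu_i$ for $i=1,2$, and put $\Gamma=K_h*a_2$. Then
\[
\Gamma_x=a_2-j_h*a_2,\qquad\Gamma_t=K_h*\mu_2-b_2+j_h*b_2 .
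\]
Test the first equation with $\vp\Gamma$, where $\vp\in C^1_c([0,T)\times\Omega)$ and $h$ is small. This gives
\begin{equation}\label{inter}
\begin{gathered}
\iint\vp\,(a_1b_2-a_2b_1)=\iint\vp\,\big(a_1\,j_h*b_2-b_1\,j_h*a_2\big)+\mathcal R,\\
\mathcal R=\iint\big(\vp a_1K_h*\mu_2+\Gamma(a_1\vp_t+b_1\vp_x+\mu_1\vp)\big)+\int_\Omega(\vp\Gamma a_1)(0,x)\,dx .
\end{gathered}
\end{equation}
This is a localized form of the interaction identity of Varadhan and Tartar (see \cite{GP}). It leads to the following lemma, proved in the Appendix. For a related endpoint div--curl lemma, see \cite{BanicaBurq}.

\begin{lemma}\label{DC}
For $i=1,2$, let $a_i^\ve$ be bounded in $L^\infty(Q)$, and let $b_i^\ve$ and $\del_ta^\ve_i+\del_xb^\ve_i$ be bounded in $L^1(Q)$. Suppose that $a_i^\ve\rightharpoonup\bar a_i$ weakly-$*$, and that $b_i^\ve$ and $a_1^\ve b_2^\ve-a_2^\ve b_1^\ve$ converge weakly as measures. Let $\bar b_i$ and $\bar d$ be the densities of the absolutely continuous parts of their limits. Then
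\[
\bar d=\bar a_1\bar b_2-\bar a_2\bar b_1\qquad\text{a.e.\ in }Q .
\]
\end{lemma}

By \eqref{E1} and \eqref{newton}, $z_\ve'$ is bounded in $BV$. So $z_\ve\to z$ uniformly and $z'_\ve\to z'$ boundedly almost everywhere. Hence $\theta_\ve\to\theta$ and $\del_x\theta_\ve\to\del_x\theta$ uniformly. Also $\pi_\ve\rightharpoonup\pi$ as measures on $\overline Q$. On the set $\{\pi_\ve>0\}$ we have $\theta_\ve<\rho_\ve\le(1+\ve^4)\theta_\ve$, so
\begin{equation}\label{onsupp}
\sup_{\{\pi_\ve>0\}}|\rho_\ve-\theta|\to0 .
\end{equation}

By \eqref{E3}, $U_\ve$ generates a Young measure $\nu_{t,x}$, whose averages we denote by $\av\cdot$. It is carried by $\{0<\rho\le\theta(t,x)\}\cup\{(0,0)\}$, and $\av{\rho|u|^3}<\infty$ almost everywhere.

Again by \eqref{E3}, the measures $\pi_\ve(t,x)\,\delta_{u_\ve(t,x)}(ds)\,dt\,dx$ on $\overline Q\times\RR$ are tight. Disintegrate their limit with respect to $\pi$, and multiply the resulting probability measures by the density $\pi^{ac}$ of the absolutely continuous part of $\pi$. We obtain measures $\sigma_{t,x}\ge0$ on $\RR$, of mass $\pi^{ac}(t,x)$, with the following property. For bounded continuous $\Phi$, the absolutely continuous part of $\lim\pi_\ve\Phi(t,x,u_\ve)$ has density $\int\Phi(t,x,s)\,d\sigma_{t,x}(s)$.

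Let $g^\psi(s)$ be the value of $\eta^\psi$ at density $\theta(t,x)$ and velocity $s$. Then $(g^\psi)'(s)=\theta G(\theta,s)$.

\begin{proposition}\label{COMM}
At almost every $(t,x)$, for all bounded $C^1$ functions $\psi_1,\psi_2$ with bounded derivatives,
\begin{equation}\label{CR}
\av{\eta_1q_2-\eta_2q_1}+\int(g_1g_2'-g_2g_1')\,d\sigma
=\av{\eta_1}\Big(\av{q_2}+\int g_2'\,d\sigma\Big)-\av{\eta_2}\Big(\av{q_1}+\int g_1'\,d\sigma\Big),
\end{equation}
where $(\eta_i,q_i,g_i)=(\eta^{\psi_i},q^{\psi_i},g^{\psi_i})$.
\end{proposition}

\begin{proof}
First let $\psi_i\in C_c^\infty(\RR)$. Then $\eta_i$ and $q_i$ are bounded continuous functions of $U$ in the range of densities considered. Apply Lemma~\ref{DC} with $a_i^\ve=\eta_i(U_\ve)$, and with $b_i^\ve$ the flux in \eqref{bal}. Its hypotheses follow from \eqref{E1} and \eqref{E2}. By \eqref{visc}, \eqref{E2} and \eqref{onsupp}, up to errors tending to zero in $L^1(Q)$,
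\[
b_i^\ve=q_i(U_\ve)+\pi_\ve g_i'(u_\ve),\qquad
a_1^\ve b_2^\ve-a_2^\ve b_1^\ve=(\eta_1q_2-\eta_2q_1)(U_\ve)+\pi_\ve(g_1g_2'-g_2g_1')(u_\ve).
\]
This gives \eqref{CR}, outside a single null set, for a countable dense family of functions $\psi_i$.

Any $\psi$ as in the statement is a limit in $C^1_{\rm loc}$ of members of such a family, with uniform $C^1$ bounds. We conclude by dominated convergence, since $|\eta^\psi|+|q^\psi|\le C\rho(1+|u|)\sup|\psi|$.
\end{proof}

\subsection{Reduction of the Young measure}

We use the following theorem of Chen and Perepelitsa \cite[Propositions 6.2 and 7.2]{CP}, which extends \cite{DiPerna,LPS,LPT} to unbounded supports.

\begin{theorem}[\cite{CP}]\label{CPT}
Let $\gamma>1$, and let $\nu$ be a probability measure on $\{(\rho,m):\rho>0\}\cup\{(0,0)\}$ with $\av{\rho^{\gamma+1}+\rho|u|^3}<\infty$. If
\[
\av{\eta_1q_2-\eta_2q_1}=\av{\eta_1}\av{q_2}-\av{\eta_2}\av{q_1}\qquad\text{for all }\psi_1,\psi_2\in C^2_c(\RR),
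\]
then $\nu$ is a Dirac mass.
\end{theorem}

The key step is to remove $\sigma$ from \eqref{CR}.

\begin{proposition}\label{RED}
At almost every $(t,x)$, $\nu$ is a Dirac mass at some $(\bar\rho,\bar m)$. If $\bar\rho<\theta$, then $\sigma=0$. If $\bar\rho=\theta$, then $\sigma$ is concentrated at $\bar u=\bar m/\theta$.
\end{proposition}

\begin{proof}
Fix a point where \eqref{CR} holds and $\av{\rho|u|^3}<\infty$. Let $\bar\rho=\av\rho$ and $\bar m=\av m$. Constants may depend on this point.

1. By bilinearity we may take $\psi(s)=e^{i\xi s}$ with $\xi\in\RR$. Let $W(\xi)=\int e^{i\xi y}w(y)\,dy$, a real even function. Then
\[
\eta_\xi=\rho\,W(\xi\rho^\alpha)e^{i\xi u},\qquad
q_\xi=\rho\big(uW(\xi\rho^\alpha)-icW'(\xi\rho^\alpha)\big)e^{i\xi u},\qquad
g_\xi=\theta\,W(\xi\theta^\alpha)e^{i\xi s}.
\]
For $\xi>0$, $W(\xi)$ is a constant multiple of $\xi^{-\lambda-1/2}J_{\lambda+1/2}(\xi)$. The asymptotics of Bessel functions give
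\begin{equation}\label{bessel}
|W(\xi)|+|W'(\xi)|\le C(1+|\xi|)^{-\lambda-1},\qquad\limsup_{\xi\to\infty}\xi^{\lambda+1}|W(\xi)|>0 .
\end{equation}
Taking $\psi_1=1$ and $\psi_2=e^{i\xi s}$ in \eqref{CR}, we find
\begin{equation}\label{first}
(\theta-\bar\rho)\int g_\xi'\,d\sigma=\av{(\bar\rho-\rho)q_\xi+(m-\bar m)\eta_\xi}.
\end{equation}
For the pair $\psi_1=e^{i\xi s}$, $\psi_2=e^{-i\xi s}$, the integrand on the left of \eqref{CR} does not depend on $s$:
\begin{equation}\label{wronsk}
g_\xi g_{-\xi}'-g_{-\xi}g_\xi'=-2i\xi\,\theta^2W(\xi\theta^\alpha)^2 .
\end{equation}

2. Suppose that $\bar\rho<\theta$. Let $\omega=\min\{\frac2{3\alpha},\lambda+1\}$. Since $2\lambda+1=1/\alpha$, we have
\[
2\omega>2\lambda+1,\qquad1-\alpha\omega\ge\tfrac13 .
\]
By \eqref{bessel}, and because $\rho$ is bounded,
\[
|\eta_\xi|+|q_\xi|\le C\rho(1+|u|)\big(|\xi|\rho^\alpha\big)^{-\omega}\le C|\xi|^{-\omega}\rho^{1/3}(1+|u|).
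\]
The function $\rho^{1/3}(1+|u|)$ belongs to $L^3(\nu)$, and it dominates $|m|$ up to a constant. So \eqref{first} yields
\[
\Big|\int g'_\xi\,d\sigma\Big|\le C|\xi|^{-\omega}.
\]
Now use \eqref{CR} for the pair $e^{\pm i\xi s}$. Every term except the integral of \eqref{wronsk} is $O(|\xi|^{-2\omega})$. Hence
\[
\xi\,W(\xi\theta^\alpha)^2\,\sigma(\RR)\le C\xi^{-2\omega}\qquad\text{for }\xi>0.
\]
By \eqref{bessel}, the factor $\xi W(\xi\theta^\alpha)^2$ is at least a positive multiple of $\xi^{-(2\lambda+1)}$ along a sequence $\xi\to\infty$. As $2\omega>2\lambda+1$, this forces $\sigma=0$. Then \eqref{CR} is the hypothesis of Theorem~\ref{CPT}, and $\nu$ is a Dirac mass.

3. Suppose that $\bar\rho=\theta$. Then $\rho=\theta$ holds $\nu$-almost everywhere. For small $\xi$ we have $W(\xi\theta^\alpha)\ne0$, and \eqref{first} reduces to $\av{(u-\bar u)e^{i\xi u}}=0$. Differentiating at $\xi=0$ gives $\av{(u-\bar u)^2}=0$, so $\nu$ is a Dirac mass.

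The terms of \eqref{CR} without $\sigma$ now cancel. For the pair $e^{\pm i\xi s}$ with $\xi\neq0$ small, what remains is
\[
\int\big(1-\cos\xi(s-\bar u)\big)\,d\sigma(s)=0 .
\]
Therefore $\sigma$ is concentrated at $\bar u$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{TEO}]
1. By Proposition~\ref{RED}, $U_\ve\to U=(\rho,m)$ almost everywhere, with $0\le\rho\le\theta$. Put $u=m/\rho$ where $\rho>0$, and $u=0$ elsewhere. By Fatou's lemma, $E\in L^\infty_tL^1_x$ and $\rho|u|^3\in L^1(Q)$.

We have $\rho u^2=\rho^{1/3}(\rho|u|^3)^{2/3}$. Together with \eqref{E3}, this shows that $\Phi(U_\ve)\to\Phi(U)$ in $L^1(Q)$ whenever $\Phi$ is continuous on $\{\rho>0\}$ and $|\Phi|\le C\rho(1+u^2)$. It also shows that $m_\ve\to m$ in $L^2(Q)$.

The mass flux $m_\ve-\ve^2\theta_\ve\del_xr_\ve$ is bounded in $L^2(Q)$. So $\rho_\ve\to\rho$ weakly-$*$, uniformly in time, and $j_h*\rho_\ve\to j_h*\rho$ locally uniformly on $[0,T]\times(h,1-h)$. The viscous fluxes and the drag tend to zero in $L^1$ by \eqref{E2}. Passing to the limit in \eqref{pen}, \eqref{newton} and the time integral of \eqref{energy}, we obtain $(i)$, $(ii)$ and $(iv)$ of Definition~\ref{DEF}.

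2. To prove $(iii)$, apply \eqref{inter} to the penalized solution with
\begin{align*}
a_1&=m,& b_1&=\rho u^2+p+\theta\pi-\ve^2\theta(ru)_x,&\mu_1&=\theta_x\pi+\rho f-\ve u^3,\\
a_2&=\theta-\rho,& b_2&=-m+\ve^2\theta r_x,&\mu_2&=\theta_t .
\end{align*}
Here $a_2$ and $\mu_2$ are bounded, while $a_1$, $b_1$, $\mu_1$ and $a_1(0)$ are bounded in $L^1$. So $|\mathcal R|\le C_\vp h$, uniformly in $\ve$. Also $(\theta_\ve-\rho_\ve)\pi_\ve\to0$ in $L^1$. Letting $\ve\to0$, and writing $a=\theta-\rho\ge0$, we get
\[
\int\vp\,\theta\,(j_h*a)\,d\pi=\iint_Q\vp\,\Big(m\,(m-j_h*m)+(\rho u^2+p)(a-j_h*a)\Big)+O(h).
\]
The right-hand side tends to zero with $h$. Take $\vp\ge0$. Since $\theta\ge\underline\theta$ and $j$ is positive on $[-\frac12,\frac12]$, this implies \eqref{excl}.

3. Let $\psi$ be as in $(v)$. Then $G$ and $S$ are bounded, and $|\del_\rho\eta^\psi|\le C(1+|u|)$. In \eqref{bal} we have $-\ve^2H\le C\ve^2$ and $-A\pi D^-\le0$. The terms containing $\ve^2V$, $\pi r_x$ and $\ve u^3$ vanish in $L^1$ by \eqref{E2}. The measures $G\pi_\ve$ and $S\pi_\ve$ converge to $\overline G\pi$ and $\overline S\pi$, with $\overline G,\overline S$ bounded. This proves the inequality in $(v)$.

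The absolutely continuous parts of these limits are identified by \eqref{onsupp} and Proposition~\ref{RED}. For the factor $z_\ve'$ in $S$, note that $|z_\ve''|\le C(1+\int_\Omega\pi_\ve\,dx)$. Hence $z'_\ve(t_\ve)\to z'(t)$ whenever $t_\ve\to t\in(0,T)$ and $\pi(\{t\}\times\overline\Omega)=0$. This excludes only countably many times.

4. If the hypotheses hold for all $T<T^*$, solve the penalized problem on $[0,T_\ve]$ with $T_\ve\uparrow T^*$. On each fixed $[0,T]$, the constants in \eqref{E1}, \eqref{E2} and \eqref{E3} depend only on the data on $[0,T]$. A diagonal extraction completes the proof.
\end{proof}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{DC}}

1. Let $\mu_i^\ve=\del_ta_i^\ve+\del_xb_i^\ve$, and let $M$ be a bound for the $|a_i^\ve|$. We may assume that
\[
\Lambda^\ve=1+\sum_i\big(|b_i^\ve|+|\mu_i^\ve|\big)\rightharpoonup\Lambda\qquad\text{as measures on }\overline Q .
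\]
Let $\Lambda^s$ be the singular part of $\Lambda$. Fix $\vp\in C_c^1(Q)$ and a small $h$. Identity \eqref{inter} holds by mollification, and $|\mathcal R|\le C_\vp h$. Since $j$ is even, it reads
\[
\iint\vp\,(a^\ve_1b^\ve_2-a^\ve_2b^\ve_1)=\iint b_2^\ve\Phi_1^\ve-\iint b_1^\ve\Phi_2^\ve+O(h),
\]
where $\Phi_1^\ve=j_h*(\vp a_1^\ve)$ and $\Phi_2^\ve=\vp\,j_h*a_2^\ve$. Put $\vp_h(t,x)=\max_{|y|\le h}|\vp(t,x+y)|$. The equations for $a_i^\ve$ give
\[
|\Phi_i^\ve|\le M\vp_h,\qquad|\del_x\Phi_i^\ve|\le C_{\vp,h},\qquad|\del_t\Phi_i^\ve(t,x)|\le C_{\vp,h}\int_\Omega\Lambda^\ve(t,y)\,dy .
\]
The weak-$*$ limits of $\Phi^\ve_1$ and $\Phi^\ve_2$ are $\Phi_1=j_h*(\vp\bar a_1)$ and $\Phi_2=\vp\,j_h*\bar a_2$.

2. Let $L$ be a weak limit of the measures $b_2^\ve\Phi_1^\ve$, and let $b_2$ be the limit measure of $b_2^\ve$. Then $|L|\le M\vp_h\Lambda$. We claim that the absolutely continuous part of $L$ has density $\bar b_2\Phi_1$.

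Let $P_\delta\subset Q$ be the closed square of side $2\delta$ centered at $(t_0,x_0)$, and let $I_\delta=[t_0-\delta,t_0+\delta]\times\overline\Omega$. Since $\Lambda^\ve\ge1$, the oscillation of $\Phi_1^\ve$ on $P_\delta$ is at most $C_{\vp,h}\Lambda^\ve(I_\delta)$. Compare $\Phi_1^\ve$ with its mean over $P_\delta$ and let $\ve\to0$. For all but countably many $\delta$ we obtain
\[
\Big|L(P_\delta)-b_2(P_\delta)\,\frac1{|P_\delta|}\iint_{P_\delta}\Phi_1\Big|\le C_{\vp,h}\,\Lambda(I_\delta)\,\Lambda(P_\delta).
\]
At almost every $(t_0,x_0)$, as $\delta\to0$, we have $\Lambda(I_\delta)\to0$ while $\Lambda(P_\delta)/|P_\delta|$ stays bounded. Dividing by $|P_\delta|$ and applying the Lebesgue differentiation theorem proves the claim. The same argument applies to $b_1^\ve\Phi_2^\ve$.

3. Let $\mathcal D$ be the limit measure of $a^\ve_1b^\ve_2-a^\ve_2b^\ve_1$. By steps 1 and 2,
\[
\Big|\int\vp\,d\mathcal D-\iint\big(\bar b_2\,j_h*(\vp\bar a_1)-\vp\,\bar b_1\,j_h*\bar a_2\big)\Big|\le2M\int\vp_h\,d\Lambda^s+C_\vp h .
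\]
Let $h\to0$. By dominated convergence,
\[
\Big|\int\vp\,d\mathcal D-\iint\vp\,(\bar a_1\bar b_2-\bar a_2\bar b_1)\Big|\le2M\int|\vp|\,d\Lambda^s .
\]
As $\vp$ is arbitrary, the measure $\mathcal D-(\bar a_1\bar b_2-\bar a_2\bar b_1)\,dt\,dx$ is singular. This proves the lemma. \qed

\end{document}
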